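\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,array,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\iso}{\cong}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\tilde S}
\newcommand{\tD}{\tilde D}
\newcommand{\anti}{\mathrm{anti}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\spit}{\mathrm{spit}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Involutions on surfaces via branch cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dugger's classification of involutions on closed
surfaces, including the count, the explicit lists, and the complete set of
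invariants. An action is encoded by branch cuts in its quotient, and these
can be reduced either to disjoint arcs or to one nonseparating circle. The
ordinary classification of surfaces then gives a normal form.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $C_2$ for the group with two elements. In \cite{D1}, Dugger determined
all the ways this group can act on a closed surface. For a fixed surface his
answer has three parts:
\begin{itemize}
\item[(P1)] a formula for the number of isomorphism classes of actions;
\item[(P2)] a list of geometric models, one for each class;
\item[(P3)] invariants that locate a given action on the list.
\end{itemize}
Our purpose is to derive all three from one normal form,
Theorem~\ref{th:form}, whose proof treats free and non-free actions,
orientable or not, at the same time. We begin by recalling the statements,
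which are Theorems 1.1, 1.11, 1.15 and 1.16 of \cite{D1}. The closed
orientable surface of genus $g$ is written $T_g$, and the sphere with
$r\geq 1$ crosscaps is written $N_r$.

\begin{thm}
\label{th:count}
Counting the trivial action, $T_g$ carries $2g+4$ actions of $C_2$ up to
isomorphism. For $N_r$ the corresponding number is
\[
\begin{cases}
\frac{1}{64}(r^3+18r^2+152r) & \text{for } r\equiv 0 \pmod 4,\\[3pt]
1+\frac{1}{64}(r+3)^3 & \text{for } r\equiv 1 \pmod 4,\\[3pt]
\frac{1}{64}(r^3+18r^2+156r-8) & \text{for } r\equiv 2 \pmod 4,\\[3pt]
1+\frac{1}{64}(r+1)(r+3)(r+5) & \text{for } r\equiv 3 \pmod 4.
\end{cases}
\]
\end{thm}

\subsection{Invariants}
Let $\sigma$ be a nontrivial involution of a closed surface $X$. Its fixed
set consists of $F$ isolated points, $C_+$ two-sided circles and $C_-$
one-sided circles. The circles are called \dfn{ovals}, and we put
$C=C_++C_-$. The sign $Q$ is $+$ or $-$ according as $X/\sigma$ is orientable
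or not, and $(F,C_+,C_-,Q)$ is the \dfn{taxonomy} of the action. The
invariant $\epsilon$ records whether the fixed set separates $X$. Finally,
the \dfn{double Dickson invariant} $DD$ is computed from the action of
$\sigma$ on $H_1(X;\Z/2)$; we define it in Section~\ref{se:DD}. The dimension
of this homology group is denoted $\beta(X)$.

\subsection{Describing the models}
The antipodal map, a reflection and a half-turn of the sphere give actions
$S^2_a$, $S^{2,1}$ and $S^{2,2}$. Place $T_g$ symmetrically about the origin
of $\R^3$, with its holes in a row. Then $x\mapsto -x$ gives a free,
orientation-reversing action $T_g^{\anti}$, with $T_0^{\anti}=S^2_a$. For odd
$g$, the half-turn about the axis through the middle hole gives a free,
orientation-preserving action $T_g^{\rot}$.

The other models are made from these by five surgeries. The first four
remove two disjoint disks exchanged by $\sigma$, and glue in the following:
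\begin{itemize}
\item $[DCC]$: two M\"obius bands, exchanged by $\sigma$;
\item $[DT]$: two one-holed tori, exchanged by $\sigma$;
\item $[S^{1,0}]$: the cylinder $S^1\times[-1,1]$ with $\sigma(z,t)=(z,-t)$;
\item $[S^{1,1}]$: the same cylinder with $\sigma(z,t)=(\bar z,-t)$.
\end{itemize}
The two cylinders are the ``antitubes'' of \cite{D1}. The fifth surgery,
$[FM]$, replaces a small invariant disk around an isolated fixed point by a
M\"obius band, on which $\sigma$ is reflection in the core circle. Surgeries
are written additively, and two families have names of their own:
\begin{align*}
T_g^{\spit}[F]&=S^{2,2}+(\tfrac F2-1)[S^{1,1}]+\tfrac{2g+2-F}{4}[DT],\\
T_g^{\refl}[C]&=S^{2,1}+(C-1)[S^{1,0}]+\tfrac{g+1-C}{2}[DT].
\end{align*}

\subsection{The orientable case}
Here the answer to (P2) is classical.

\begin{thm}
\label{th:Tg}
Each nontrivial action on $T_g$ is isomorphic to exactly one of the following,
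all of which are actions on $T_g$:
\begin{enumerate}[(i)]
\item $T_g^{\spit}[F]$, where $2\leq F\leq 2g+2$ and $F\equiv 2g+2\pmod 4$;
\item $T_g^{\rot}$, if $g$ is odd;
\item $T_g^{\refl}[C]$, where $1\leq C\leq g+1$ and $C\equiv g+1\pmod 2$;
\item $T_{g-C}^{\anti}+C[S^{1,0}]$, where $0\leq C\leq g$.
\end{enumerate}
\end{thm}

\subsection{The non-orientable case}
Now the list is longer, and the taxonomy no longer always determines the
action.

\begin{thm}
\label{th:Nr}
Let $(F,C_+,C_-)$ range over the triples of nonnegative integers with
$F+2C\leq r+2$ and $F\equiv C_-\equiv r\pmod 2$. Each nontrivial action on
$N_r$ is isomorphic to exactly one of the following, all of which are actions
on $N_r$. For $F+C_->0$ we take
\begin{enumerate}[(i)]
\item $S^2_a+\frac{r-F-2C}{2}[DCC]+\frac{F+C_-}{2}[S^{1,1}]+C_+[S^{1,0}]
+C_-[FM]$, if $F+2C\leq r$;
\item $T^{\spit}_{(r-C_--2C_+)/2}[F+C_-]+C_+[S^{1,0}]+C_-[FM]$, if $C>0$ and
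$F+2C\equiv r+2\pmod 4$.
\end{enumerate}
For $F=C_-=0$ we take
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $T^{\rot}_{r/2-C}+C[S^{1,0}]$, if $0<C\leq\frac r2$ and
$2C\equiv r+2\pmod 4$;
\item $S^{2,1}+(\frac r2-C+1)[DCC]+(C-1)[S^{1,0}]$, if $0<C\leq \frac r2$;
\item $S^2_a+(\frac r2-C)[DCC]+C[S^{1,0}]$, if $C<\frac r2$;
\item $T_1^{\anti}+(\frac r2-C-1)[DCC]+C[S^{1,0}]$, if $C<\frac r2-1$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:invariants}
Consider two nontrivial actions with the same taxonomy on a closed surface
$X$.
\begin{enumerate}[(a)]
\item If $X$ is orientable, or $F+C_->0$, or $Q=+$, then they are isomorphic.
\item In the remaining case they are isomorphic precisely when they agree in
both $\epsilon$ and $DD$.
\end{enumerate}
\end{thm}

\subsection{The normal form}
Collapsing each boundary circle of $X/\sigma$ to a point gives a closed
surface $Y$. We will see that, besides $Y$ and the numbers $F,C_+,C_-$, the
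action contains at most one further piece of information: a curve in $Y$.

Define a \dfn{form} to be a tuple $(Y,\gamma;F,C_+,C_-)$, consisting of a
closed surface, a subset of it, and three nonnegative integers, such that
either
\begin{itemize}
\item $\gamma$ is empty, $F+C_-$ is even, and $F+C>0$; or
\item $\gamma$ is a nonseparating simple closed curve, and $F=C_-=0$.
\end{itemize}
The pair $(Y,\gamma)$ is taken up to homeomorphism.

\begin{thm}
\label{th:form}
Isomorphism classes of nontrivial $C_2$-actions on closed surfaces correspond
bijectively to forms. An action on $X$ and its form satisfy
\begin{equation}
\label{eq:RH}
\beta(X)+2=2\beta(Y)+F+2C. \tag{$*$}
\end{equation}
\end{thm}

\subsection{History and credit}
The orientable case goes back to Weichold \cite{W} and Klein \cite{K}, and the
conditions on $(F,C_+,C_-)$ that open Theorem~\ref{th:Nr} are Scherrer's
\cite{Sc}. Later classifications appear in \cite{N} and \cite{BCNS}. The
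second of these uses non-Euclidean crystallographic groups, whose maps onto
$C_2$ must then be compared up to automorphism; see \cite[Section 4.2]{L} for
such a criterion and a sample of the automorphisms. The earlier result
closest to Theorem~\ref{th:form} is Asoh's classification of free involutions
on compact surfaces with boundary \cite{A}. Apart from labels on the boundary
circles, that is the problem solved in Section~\ref{se:cuts}. We assume none
of these results.

The proof in \cite{D1} starts with free actions. It shows that the mapping
class group maps onto a symplectic or orthogonal group over $\Z/2$, and finds
the orbits of that group. Fixed points are then removed by surgery in a
series of inductions, which require a surgery-invariance theorem and several
isomorphisms between different surgery descriptions. Here all of this is
replaced by one minimality argument, Lemma~\ref{le:cut}, and the
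classification of surfaces. We need no generators or presentations for any
mapping class group, matrix group or crystallographic group.

The tools are old ones. Branch cuts are due to Riemann. The device of
joining components to simplify a hypersurface in a given homology class is
that of Meeks and Patrusky \cite{MP}. Lemma~\ref{le:curve} is a case of the
change of coordinates principle \cite[Section 1.3]{FM},
\cite[Lemma 2.1]{DG}, and we include its proof. The ranks in
Lemma~\ref{le:DD} are computed in \cite[Section 9]{D1}. What we add is that a
minimal cut handles all cases at once, that the count then comes from one
generating function, and that a difference of two ranks is all one needs to
know about $DD$.

\subsection{Organization of the paper}
Section~\ref{se:background} passes from actions to double covers.
Section~\ref{se:cuts} is the main argument, and shows that an action is
determined by its form. Section~\ref{se:lists} matches forms with models,
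which finishes Theorem~\ref{th:form} and solves (P2).
Sections~\ref{se:count} and~\ref{se:DD} solve (P1) and (P3).

\subsection{Notation and terminology}
As in \cite{D1}, closed surfaces are connected, actions are smooth, and
isomorphisms are equivariant homeomorphisms. Actions are nontrivial unless we
say otherwise. Homology has coefficients in $\Z/2$, and a dot denotes the
mod~$2$ intersection number. Thus a loop $x$ reverses orientation exactly
when $x\cdot x=1$. We always write $h=\beta(Y)$.

\section{Background on surfaces and quotients}
\label{se:background}

Besides transversality, tubular neighborhoods and covering spaces, we use two
textbook facts. They follow from the classification of closed surfaces and
the isotopy theorem for disks \cite[Sections 8.3 and 9.3]{H}.

\begin{enumerate}[(A)]
\item Let $P$ and $P'$ be compact connected surfaces of equal Euler
characteristic, either both non-orientable or both oriented. Every
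homeomorphism $\bd P\to\bd P'$, assumed orientation-preserving in the second
case, extends to a homeomorphism $P\to P'$.
\item Finitely many disjoint disks in a connected surface without boundary
can be moved into any nonempty open set by a compactly supported ambient
isotopy.
\end{enumerate}

Given an action on $X$, let $U$ be a closed invariant tubular neighborhood of
the fixed set, so that $\sigma$ acts by $-1$ on its fibers. Put
\[ \tS=X-\intr U,\qquad S=\tS/\sigma. \]
The image of $U$ in $Y$ consists of $F+C$ disjoint disks, which we call
\dfn{caps}. The surface $S$ is the complement of their interiors, so it is
connected, and
\[ 2-\beta(X)=\chi(\tS)+\chi(U)=2(2-h-F-C)+F. \]
This proves \eqref{eq:RH}.

\dfn{Label} each boundary circle of $S$ according to whether it surrounds an
isolated fixed point, a two-sided oval or a one-sided oval. Let
$u\colon H_1(S)\to\Z/2$ be the \dfn{monodromy} of the double cover $\tS\to S$;
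it vanishes on exactly those loops that lift to loops. A disk and a M\"obius
band have connected boundary, while an annulus does not. Hence $u=1$ on the
$F+C_-$ circles that surround isolated points and one-sided ovals, and $u=0$
on the other boundary circles. We call the former circles \dfn{odd}.

\begin{lemma}
\label{le:lift}
Two actions $X$ and $X'$ are isomorphic if some homeomorphism $S\to S'$
preserves the labels and the monodromy.
\end{lemma}

\begin{proof}
Double covers are classified by their monodromy, so the homeomorphism lifts
to an equivariant one $\tS\to\tS'$. A component of $U$ around an isolated
point is the cone on its boundary. A component around an oval is the mapping
cylinder of the orbit map of its boundary. An equivariant homeomorphism of
boundaries extends over either construction.
\end{proof}

\section{Classifying actions by cuts}
\label{se:cuts}

A \dfn{cut} is a compact, properly embedded $1$-manifold $\Gamma\subset S$,
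possibly empty, such that $u(x)=x\cdot\Gamma$ for all $x\in H_1(S)$. In
classical language, $\tS$ is made from two copies of $S$ by slitting them
along $\Gamma$ and regluing crosswise.

\begin{lemma}
\label{le:cut}
Every action has a cut $\Gamma$ with one endpoint on each odd circle and no
other endpoints, such that either $\Gamma$ is a (possibly empty) union of
arcs, or $\Gamma$ is a single circle that does not separate $Y$.
\end{lemma}

\begin{proof}
Consider the line bundle $\tS\times_{C_2}\R$ over $S$, where $C_2$ acts on
$\R$ by sign. Over $\bd S$ it has a section with one transverse zero on each
odd circle and no other zeros. Extend this to a section over $S$ transverse
to the zero section. Along a generic loop the section has an even number of
zeros exactly when the bundle is trivial over that loop. So its zero set is a
cut with the required endpoints.

Among cuts with these endpoints choose $\Gamma$ with the fewest components.
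Suppose that it contains a circle and at least one other component. As $S$ is
connected, some embedded arc in $\intr S$ joins the circle to another
component and is otherwise disjoint from $\Gamma$. Thicken the arc to a
rectangle meeting $\Gamma$ in two opposite sides, replace these by the other
two sides, and round the corners. This changes $\Gamma$ by a mod~$2$
boundary, so the result is still a cut. But it splices the circle into the
other component, contradicting minimality.

Therefore $\Gamma$ either contains no circle or is a single circle. If that
circle separated $Y$, every loop would cross it an even number of times, and
the empty set would be a smaller cut.
\end{proof}

Take such a cut. Put $\gamma=\Gamma$ if it is a circle, and $\gamma=\emptyset$
otherwise. Since $\Gamma$ has $F+C_-$ endpoints, this number is even, and it
is zero when $\gamma\neq\emptyset$. If $F=C=0$ then $\tS=X$ is connected, so
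$u\neq0$ and $\gamma\neq\emptyset$. Thus $(Y,\gamma;F,C_+,C_-)$ is a form. We
call it the \dfn{form of the action}; Proposition~\ref{pr:complete} shows that
it is well defined.

\begin{lemma}
\label{le:curve}
Up to homeomorphisms of $Y$, a nonseparating simple closed curve $\gamma$ is
determined by whether it is one-sided and whether $Y-\gamma$ is orientable.
Both properties depend only on its homology class: the first holds exactly
when $\gamma\cdot\gamma=1$, and the second exactly when $x\cdot x=0$ for all
$x\in H_1(Y)$ with $x\cdot\gamma=0$.
\end{lemma}

\begin{proof}
Cutting $Y$ along $\gamma$ gives a connected surface $P$ with
$\chi(P)=\chi(Y)$. To recover $Y$ one glues $\bd P$ to itself by an involution
$\tau$. This is the antipodal map of one circle if $\gamma$ is one-sided, and
an exchange of two circles otherwise. Given a second curve with the same two
properties, choose a homeomorphism $\phi\colon\bd P\to\bd P'$ with
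$\phi\tau=\tau'\phi$. It suffices to extend $\phi$ over $P$, which we do by
(A). If $P$ and $P'$ are orientable, we first orient them so that $\phi$
preserves the orientation of one boundary circle. It then does so on the
other circle too, if there is one, because each of $\tau$ and $\tau'$ reverses
the boundary orientation exactly when $Y$ is orientable.

The criterion for one-sidedness is clear. The other criterion follows from
the exact sequence
$H_1(Y-\gamma)\to H_1(Y)\to H_1(Y,Y-\gamma)\iso\Z/2$, in which the second map
is $x\mapsto x\cdot\gamma$.
\end{proof}

\begin{prop}
\label{pr:complete}
The form of an action depends only on its isomorphism class, and two actions
with the same form are isomorphic.
\end{prop}

\begin{proof}
Clearly $Y$, $F$, $C_+$ and $C_-$ are invariants, and $\gamma=\emptyset$
whenever $F+C_->0$. If $F=C_-=0$ then $\Gamma=\gamma$, so the monodromy gives
the intersection number of $\gamma$ with every loop in $Y$ that avoids the
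finite image of the fixed set. By Poincar\'e duality it determines
$[\gamma]\in H_1(Y)$. This class is zero only for $\gamma=\emptyset$, since
some loop crosses a nonseparating curve just once. By Lemma~\ref{le:curve},
the class determines $(Y,\gamma)$.

Now let $X$ and $X'$ have the same form. Identify $(Y',\gamma')$ with
$(Y,\gamma)$ and choose a disk $\Delta\subset Y-\gamma$. Each cap contains at
most one endpoint of $\Gamma$, so the union of the caps and the arcs of
$\Gamma$ has a neighborhood in $Y-\gamma$ consisting of disjoint disks. Since
$Y-\gamma$ is connected, (B) lets us assume that these lie in $\intr\Delta$.
Do the same for $X'$.

Both $S$ and $S'$ now consist of $B=Y-\intr\Delta$ together with a disk with
holes, and they have equally many holes of each label. By (A), the identity
of $B$ extends to a label-preserving homeomorphism $S\to S'$. The group
$H_1(S)$ is generated by the loops in $B$ and the boundary circles. On the
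former, both monodromies are given by intersection with $\gamma$; on the
latter, they are given by the labels. So Lemma~\ref{le:lift} applies.
\end{proof}

\section{$C_2$-actions on $T_g$ and $N_r$}
\label{se:lists}

Put $m=(F+C_-)/2$. The table below sorts the forms into eight rows. In rows
1--4 we have $\gamma=\emptyset$. In rows 5--8 we have $\gamma\neq\emptyset$
and $m=0$, and in rows 7--8 we also require $Y-\gamma$ to be non-orientable.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|l|l|l}
 & $Y$ & condition & model\\
\hline
1 & $T_k$ & $m>0$ & $T^{\spit}_{2k+m-1}[2m]+C_+[S^{1,0}]+C_-[FM]$\\
2 & $N_h$ & $m>0$ & $S^2_a+(h-1)[DCC]+m[S^{1,1}]+C_+[S^{1,0}]+C_-[FM]$\\
3 & $T_k$ & $m=0$, $C>0$ & $T^{\refl}_{2k+C-1}[C]$\\
4 & $N_h$ & $m=0$, $C>0$ & $S^{2,1}+h[DCC]+(C-1)[S^{1,0}]$\\
\hline
5 & $T_k$, $k\geq1$ & & $T^{\rot}_{2k-1}+C[S^{1,0}]$\\
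6 & $N_h$ & $Y-\gamma$ orientable & $T^{\anti}_{h-1}+C[S^{1,0}]$\\
7 & $N_h$, $h\geq2$ & $\gamma$ one-sided & $S^2_a+(h-1)[DCC]+C[S^{1,0}]$\\
8 & $N_h$, $h\geq3$ & $\gamma$ two-sided & $T_1^{\anti}+(h-2)[DCC]+C[S^{1,0}]$
\end{tabular}
\end{center}

If $\gamma$ has $b\in\{1,2\}$ sides, then cutting along it and filling the $b$
holes gives a closed surface with $\beta=h-b$. This explains the lower bounds
in rows 5, 7 and 8, and shows that $b\equiv h\pmod 2$ in row 6. Hence every
form lies in exactly one row and, by Lemma~\ref{le:curve}, is determined by
its row and the numbers $h,F,C_+,C_-$.

\begin{prop}
\label{pr:orient}
The surface $X$ has an orientation preserved by $\sigma$ exactly when its form
is in row 1 or 5 with $C=0$. It has an orientation reversed by $\sigma$
exactly when its form is in row 3 or 6. In all other cases $X$ is
non-orientable.
\end{prop}

\begin{proof}
Locally $\sigma$ is a rotation at an isolated fixed point and a reflection
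along an oval. So an invariant orientation forces $C=0$, and it descends to
$Y$. Conversely, when $C=0$ an orientation of $Y$ lifts to $X$.

An orientation reversed by $\sigma$ forces $F=C_-=0$. In that case $U$
consists of reflected annuli, and any orientation of $\tS$ reversed by
$\sigma$ extends across them. Such an orientation of $\tS$ exists exactly
when $\tS\to S$ is the orientation cover, that is, when $x\cdot\gamma=x\cdot x$
for all $x\in H_1(Y)$. For $\gamma=\emptyset$ this says that $Y$ is
orientable. For $\gamma\neq\emptyset$ it says that the linear function
$x\mapsto x\cdot x$ is nonzero and vanishes on the hyperplane
$x\cdot\gamma=0$. By Lemma~\ref{le:curve}, this describes row~6.
\end{proof}

\begin{prop}
\label{pr:models}
Each model in the table has the form listed beside it, regardless of where
and in what order the surgeries are performed.
\end{prop}

\begin{proof}
The surgeries $[DCC]$ and $[DT]$ add a crosscap and a handle to $Y$,
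respectively, and do not affect the fixed set. The surgeries $[S^{1,0}]$,
$[S^{1,1}]$ and $[FM]$ replace a disk in $Y$ by another disk, and they change
$(F,C_+,C_-)$ by $(0,1,0)$, $(2,0,0)$ and $(-1,0,1)$. For $S^{2,2}$ we have
$Y=S^2$ and $F=2$, and for $S^2_a$ we have $Y=N_1$. This settles rows 1 and 2,
where $\gamma$ is necessarily empty.

The other rows use only $[DCC]$, $[DT]$ and $[S^{1,0}]$. Each of these
replaces a disk in $S$ by a piece over which the cover is trivial. So
$\gamma$, once isotoped off that disk, remains a cut. It remains to look at
the starting spaces. For $S^{2,1}$ we have $Y=S^2$, $\gamma=\emptyset$ and
$C_+=1$, which gives rows 3 and 4. By Proposition~\ref{pr:orient} and
\eqref{eq:RH}, the free action $T^{\rot}_{2k-1}$ lies in row 5 with $Y=T_k$,
and the free action $T^{\anti}_{h-1}$ lies in row 6 with $Y=N_h$. This gives
those two rows. In particular, $\gamma$ is one-sided for $S^2_a$ and two-sided
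for $T_1^{\anti}$. Adding crosscaps away from $\gamma$ makes its complement
non-orientable, which gives rows 7 and 8.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:form}, \ref{th:Tg} and~\ref{th:Nr}]
The map from isomorphism classes to forms is injective by
Proposition~\ref{pr:complete} and surjective by Proposition~\ref{pr:models}.
This proves Theorem~\ref{th:form}, and shows that the table lists each action
exactly once. We now divide the table using Proposition~\ref{pr:orient}.

For $X=T_g$, formula \eqref{eq:RH} reads $h=g+1-\frac F2-C$. Rows 1 and 5
with $C=0$, row 3, and row 6 become items (i)--(iv) of Theorem~\ref{th:Tg}.

For $X=N_r$ it reads $h=(r+2-F-2C)/2$. The conditions on the triple in
Theorem~\ref{th:Nr} say exactly that $h$ and $m$ are nonnegative integers. We
can take $Y$ non-orientable when $h\geq1$, that is, when $F+2C\leq r$. We can
take $Y$ orientable when $h$ is even, that is, when $F+2C\equiv r+2\pmod 4$.
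Row 2, rows 1 and 5 with $C>0$, and rows 4, 7 and 8 become items (i)--(vi),
in that order.
\end{proof}

\section{Counting the actions}
\label{se:count}

Let $p(n)$ be the number of quadruples $(Y,F,C_+,C_-)$ with $F$ and $C_-$ even
and $h+\frac F2+C_++C_-=n$.

\begin{lemma}
\label{le:p}
We have $p(n)=\frac18(n+2)^3$ for even $n$, and $p(n)=\frac18(n+1)(n+2)(n+3)$
for odd $n$.
\end{lemma}

\begin{proof}
There is one orientable $Y$ for each even $h\geq 0$, and one non-orientable
$Y$ for each $h\geq1$. Therefore
\[
\sum_n p(n)t^n=\Bigl(\frac1{1-t^2}+\frac t{1-t}\Bigr)\frac{1}{(1-t)^2(1-t^2)}
=\frac{(1+4t^2+t^4)+3t(1+t^2)}{(1-t^2)^4}.
\]
The coefficient of $t^{2j}$ is
$\binom{j+3}3+4\binom{j+2}3+\binom{j+1}3=(j+1)^3$, and that of $t^{2j+1}$ is
$3\binom{j+3}3+3\binom{j+2}3=\frac12(j+1)(j+2)(2j+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
For $T_g$, put $n=g+1$. Rows 1 and 5 with $C=0$ together give one action for
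each $k$ with $0\leq 2k\leq n$, and row 3 gives one for each $k$ with
$0\leq 2k<n$. That makes $n+1$ actions. Row 6 gives $n$ more, so with the
trivial action there are $2n+2=2g+4$.

For $N_r$ with $r$ odd, \eqref{eq:RH} forces $F$ to be odd, so $C_-$ is odd
and $\gamma=\emptyset$. Subtracting $1$ from both $F$ and $C_-$ shows that
there are $p(\frac{r-1}2)$ forms. Now apply Lemma~\ref{le:p} and add the
trivial action.

For $N_r$ with $r$ even, put $n=\frac r2+1\geq2$. To count the actions with
$\gamma=\emptyset$ we discard from the $p(n)$ quadruples those that are not
forms or that give an orientable $X$. These are the $n+1$ quadruples with $Y$
orientable and either $C=0$ or $m=0$, and the one quadruple $(N_n,0,0,0)$.
Row 5 with $C>0$, row 7 and row 8 contribute $\lfloor\frac{n-1}2\rfloor$,
$n-1$ and $n-2$ actions. With the trivial action, the total is
\[
p(n)+n-4+\lfloor\tfrac{n-1}2\rfloor
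=p(\tfrac r2+1)+\tfrac r2+\lfloor\tfrac r4\rfloor-3.
\]
By Lemma~\ref{le:p} this is $\frac1{64}(r+4)(r+6)(r+8)+\frac{3r}4-3$ when $4$
divides $r$, and $\frac1{64}(r+6)^3+\frac{3r}4-\frac72$ otherwise. These
expand to the stated polynomials.
\end{proof}

\section{The $DD$-invariant and the solution of (P3)}
\label{se:DD}

We need the invariant of \cite{D2} only for $X=N_r$ with $r$ even. We define
it on homology, which is equivalent to the definition on cohomology by
Poincar\'e duality. Let $\Omega\in H_1(X)$ be the class with
$\Omega\cdot v=v\cdot v$ for all $v$. The \dfn{mirror} of $\sigma_*$ is the
linear map
\[ \mu(v)=\sigma_*v+(v\cdot v)\Omega. \]
Put $D=\rank(\sigma_*+\id)$, and let $\alpha$ be $0$ if $v\cdot\sigma_*v=0$
for all $v$ and $1$ otherwise. Define $\tD$ and $\tilde\alpha$ in the same way
with $\mu$ in place of $\sigma_*$. Then $DD=[D,\alpha,\tD,\tilde\alpha]$ is an
isomorphism invariant of the action.

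\begin{lemma}
\label{le:DD}
If $X=X_0+j[DCC]$ with $X_0$ orientable and $j\geq1$, then
$D-\tD\equiv j\pmod 2$.
\end{lemma}

\begin{proof}
The cores $x_1,y_1,\dots,x_j,y_j$ of the new M\"obius bands are an orthonormal
basis for a subspace $W\subset H_1(X)$, and $\sigma_*$ exchanges $x_i$ with
$y_i$. So $H_1(X)=W\oplus W^\perp$ is an invariant splitting, and
$v\cdot v=0$ on $W^\perp\iso H_1(X_0)$. It follows that
$\Omega=z_1+\dots+z_j$, where $z_i=x_i+y_i$. The maps $\sigma_*+\id$ and
$\mu+\id$ therefore preserve both summands and agree on $W^\perp$. On $W$, the
image of the first is spanned by the $j$ independent vectors $z_i$, and the
image of the second by the vectors $z_i+\Omega$. For a nonempty set $I$ of
indices, the sum $\sum_{i\in I}(z_i+\Omega)$ vanishes exactly when
$I=\{1,\dots,j\}$ and $j$ is odd. So $D-\tD$ is $1$ for odd $j$ and $0$ for
even $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:invariants}]
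By \eqref{eq:RH}, the surface $X$ and the taxonomy determine $Y$, so we only
have to determine the row. If $m>0$, it is row 1 or 2 according to $Q$. Let
$m=0$. If $Q=+$ the candidates are rows 3 and 5. Only row 5 allows $C=0$, and
for $C>0$ the surface $X$ is orientable in row 3 but not in row 5. If $Q=-$
and $X$ is orientable, we are in row 6. This proves (a).

For (b) the candidates are rows 4, 7 and 8. The fixed set separates $X$
exactly when $\tS$ is disconnected, which means $u=0$. So $\epsilon$ singles
out row 4. In the models for rows 7 and 8 we may perform the surgeries
$[S^{1,0}]$ first, by Proposition~\ref{pr:models}. This gives a space in
row 6, which is orientable. Lemma~\ref{le:DD} now shows that, modulo $2$, the
difference $D-\tD$ is $h-1$ in row 7 and $h-2$ in row 8. Thus $DD$
distinguishes these two rows. The converse holds because $\epsilon$ and $DD$
are isomorphism invariants.
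\end{proof}

\end{document}
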